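\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bn{\mathbf{n}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Halo-Independent Bounds on Galactic-Centre Gamma Rays in the CMSSM}

\vskip 0.2in
{\bf Abstract}
\end{center}

{\small\noindent
Predictions for $\gamma$ rays from neutralino annihilation in the Galactic centre are usually made for selected supersymmetric parameters and halo profiles. We derive lower bounds that hold along the whole Higgsino-like focus-point strip of the CMSSM, and for every halo with a given dark matter mass in the bulge. The annihilation rates increase monotonically as the Higgsino mass splittings decrease, so the LZ scattering limit sets a floor on them. A dark bulge mass of $3.2\times10^9M_\odot$ implies a halo factor of at least $2.2\times10^{22}$~GeV$^2$/cm$^5$, whatever the shape of the halo. At leading order, the line flux then exceeds $4.7\times10^{-14}$~cm$^{-2}$s$^{-1}$ for $\tan\beta\ge5$, any $A_0$ and either sign of $\mu$. Among spherical non-increasing haloes with given lower limits on their enclosed masses, a single explicit profile is the faintest in all circular windows at once. For an isotropic background, its likelihood-ratio test has the largest possible worst-case power, exactly in Poisson statistics. We also find the best guaranteed $\Delta\chi^2$ for arbitrary halo shapes and backgrounds. Finally, we show that the uncertainty in the effective area need not limit a search, even if the radial profile of the halo is unknown.}

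\section{Introduction}

The lightest neutralino $\chi$ has long been a candidate for the cold dark matter~\cite{LSP}, and the Galactic centre (GC) is expected to be the brightest source of photons from its annihilations~\cite{BUB}. Ellis, Olive and Spanos~\cite{EOS} calculated this signal in the constrained minimal supersymmetric Standard Model (CMSSM), whose parameters are $m_0$, $m_{1/2}$, $A_0$, $\tan\beta$ and the sign of $\mu$. They took $\tan\beta=10$ and 55, $A_0=0$ and $\mu>0$, and identified the focus-point strips and the funnel as the best targets. They also found two obstacles to testing these with Fermi-LAT. One was the systematic error, notably in the effective area. The other was the halo profile: their three models gave fluxes differing by a factor of 25 within $7^\circ$ of the GC.

The target has since become narrower. Most of the surviving CMSSM parameter space lies on the part of the focus-point strip where $\chi$ is a Higgsino weighing 1.0 to 1.1~TeV~\cite{EOSS}. Such a particle has been sought in Fermi-LAT data~\cite{Dessert}, and forecasts have been made for future observatories~\cite{Rinchiuso,RSX}. The H.E.S.S.\ line search has now reached its cross section for some halo models~\cite{HESS}.

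However, the dependence on the halo remains. The H.E.S.S.\ limit varies by a factor of about 17 among five profiles, and the forecasts of~\cite{RSX} cover fourteen. A list of profiles gives no guarantee about a halo that is not on it. The dynamical mass of the bulge has been used to constrain parametric families of profiles~\cite{Hooper,IB}, and minimal halo factors have been explored for a dwarf galaxy by inverting the Jeans equation~\cite{UV}. Halo-independent methods are also well established in direct detection~\cite{FLW}. We are not aware of an earlier solution of the corresponding problem for the GC, namely to find the least favourable of all haloes with given enclosed masses, and the best search against it.

In this paper we solve that problem and apply the solution to the CMSSM. In Section~2 we bound the annihilation rates from below along the surviving focus-point strip. In Section~3 we determine all the sky maps compatible with a given bulge mass, and construct the faintest spherical halo. In Section~4 we derive searches with the best possible worst-case sensitivity, and remove the effective-area error without using a halo template. Section~5 summarizes the results and their limitations. The work is analytic: we analyse no photon data and claim no new exclusion.

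\section{Annihilation Rates along the Focus-Point Strip}

We consider a Higgsino-like $\chi$ with $1.0\le m_\chi\le1.1$~TeV that provides all the dark matter. The gaugino masses satisfy $M_{1,2}-|\mu|\gg m_Z$, and the sfermions and heavy Higgs bosons are taken to be decoupled. The parameters $m_0$ and $A_0$ then enter only by fixing $\mu$.

Let $\delta_0$ and $\delta_+$ be the amounts by which the second neutralino and the lighter chargino are heavier than $\chi$, and let $t={\rm sign}(\mu)\sin2\beta$. To order $m_Z^2$ one has (see, e.g.,~\cite{Martin})
\begin{align}
\Delta&\equiv|\mu|-m_\chi=\frac{m_Z^2}{2}(1+t)\left[\frac{s_W^2}{M_1-|\mu|}+\frac{c_W^2}{M_2-|\mu|}\right],\nonumber\\
\delta_0&=\Delta+\frac{m_Z^2}{2}(1-t)\left[\frac{s_W^2}{M_1+|\mu|}+\frac{c_W^2}{M_2+|\mu|}\right],\label{split}\\
\delta_+&=\delta_{\rm rad}+\frac{m_Z^2}{2}\left[\frac{s_W^2(1+t)}{M_1-|\mu|}+\frac{c_W^2(1-t)}{M_2+|\mu|}\right],\nonumber
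\end{align}
where the radiative term $\delta_{\rm rad}$ lies between 0.3 and 0.355~GeV. Gaugino mass universality makes all the terms positive, and comparing them one by one gives
\beq
\delta_0\le(1+k)\Delta,\qquad \delta_+\le k\Delta+0.355~{\rm GeV},\qquad k\equiv\max\left(1,\frac{1-t}{1+t}\right).
\label{dmax}
\eeq
We have $k=1$ for $\mu>0$, and $k\le9/4$ for $\mu<0$ and $\tan\beta\ge5$.

Since $\Delta$ is proportional to the square of the Higgs vev $v_H=246$~GeV, the $h\chi\chi$ coupling is $2\Delta/v_H$. The spin-independent scattering cross section on a nucleon is therefore
\beq
\sigma_{\rm SI}=\frac{4f_N^2m_N^4\Delta^2}{\pi v_H^4m_h^4}\simeq3.3\times10^{-47}\,{\rm cm}^2\left(\frac{\Delta}{\rm GeV}\right)^2
\eeq
for a scalar matrix element $f_N=0.28$. The LZ limit is approximately $3\times10^{-47}\,{\rm cm}^2\,(m_\chi/{\rm TeV})$~\cite{LZ,Martin}, which requires $\Delta\lesssim1.0$~GeV. We adopt $\Delta\le1.25$~GeV, leaving room for hadronic uncertainties and loop corrections. The resulting limits on the splittings are listed in Table~\ref{tab:rates}. Limits of this kind were obtained numerically in~\cite{Martin}.

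We now convert them into lower limits on annihilation. In the Galaxy the pair is effectively at threshold in the $^1S_0$ state, and gauge boson exchange mixes the channels $\chi\chi$, $\chi_2\chi_2$ and $\chi^+\chi^-$, which we label $i=1,2,+$. The wave functions obey~\cite{Hisano}
\beq
(-\nabla^2+\kappa_i^2)\Psi_i=m_\chi\sum_jU_{ij}\Psi_j,\qquad
(\kappa_1^2,\kappa_2^2,\kappa_+^2)=2m_\chi(0,\delta_0,\delta_+),
\label{schr}
\eeq
with $\Psi\to e_1\equiv(1,0,0)$ at infinity. The symmetric matrix $U$ has $U_{11}=U_{22}=0$ and
\begin{gather}
U_{12}=\frac{\alpha_2}{4c_W^2}\frac{e^{-m_Zr}}{r},\qquad
U_{1+}=U_{2+}=\frac{\alpha_2}{2\sqrt2}\frac{e^{-m_Wr}}{r},\nonumber\\
U_{++}=\frac{\alpha}{r}+c_{2W}^2U_{12},
\end{gather}
where $c_{2W}=1-2s_W^2$. With tree-level annihilation amplitudes, and the $\Psi_i$ evaluated at the origin, the rates are~\cite{Hisano}
\begin{align}
\sigma v_{WW}&=\frac{\pi\alpha_2^2}{8m_\chi^2}\left(\Psi_1+\Psi_2+\sqrt2\,\Psi_+\right)^2,\nonumber\\
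\sigma v_{ZZ}&=\frac{\pi\alpha_2^2}{16c_W^4m_\chi^2}\left(\Psi_1+\Psi_2+\sqrt2\,c_{2W}^2\Psi_+\right)^2,\label{rates}\\
\sigma v_\gamma&\equiv2\sigma v_{\gamma\gamma}+\sigma v_{Z\gamma}=\frac{\pi\alpha\alpha_2}{c_W^2m_\chi^2}\Psi_+^2.\nonumber
\end{align}
By leading order we shall mean (\ref{schr})--(\ref{rates}), with the potential treated exactly. We use $\alpha_2=0.0338$, $s_W^2=0.231$ and $\alpha=\alpha_2s_W^2$.

{\it Each rate in (\ref{rates}) decreases when $\delta_0$ or $\delta_+$ increases, and is bounded below by inserting}
\beq
\Psi_1\ge1,\qquad
\Psi_2\ge\frac{\alpha_2m_\chi}{4c_W^2(m_Z+\kappa_2)},\qquad
\Psi_+\ge\frac{\alpha_2m_\chi}{2\sqrt2\,(m_W+\kappa_+)}.
\label{born}
\eeq
To see this, write (\ref{schr}) as $\Psi=e_1+K\Psi$, where
\beq
(K\Psi)_i(\mathbf x)=m_\chi\sum_j\int d^3y\,\frac{e^{-\kappa_i|\mathbf x-\mathbf y|}}{4\pi|\mathbf x-\mathbf y|}\,U_{ij}(y)\Psi_j(\mathbf y).
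\eeq
The convolution of two positive, radially decreasing functions is largest at the origin. Indeed, each is a superposition of indicator functions of balls, and two balls overlap most when they are concentric. A term $c\,e^{-m_Vr}/r$ in $U_{ij}$ thus contributes at most $c\,m_\chi/(m_V+\kappa_i)$ to the supremum norm of $K_{ij}$. These bounds grow with $m_\chi$ and fall with the splittings. For $m_\chi=1.1$~TeV, $\delta_0=0$ and $\delta_+=0.3$~GeV, their sums along the three rows are below 0.30, 0.30 and 0.62. Hence $\|K\|<1$ on the whole strip, and $\Psi=\sum_{n\ge0}K^ne_1$ converges. Every term is non-negative and is non-increasing in $\kappa_2$ and $\kappa_+$. As the coefficients in (\ref{rates}) are positive, the monotonicity follows. Keeping the terms $n=0,1$ gives (\ref{born}).

The expressions in (\ref{born}) are the familiar one-exchange amplitudes, and the dependence on the splittings has been studied numerically~\cite{Hisano,CJP}. What we need here is that they are bounds to all orders in the potential. Each of them, divided by $m_\chi$, decreases with $m_\chi$, so it suffices to evaluate the rates at 1.1~TeV. This gives Table~\ref{tab:rates}. Any other annihilation channel only adds photons.

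\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline\hline
 & $\delta_0\le$ & $\delta_+\le$ & $\sigma v_{WW}\ge$ & $\sigma v_{ZZ}\ge$ & $\sigma v_\gamma\ge$\\
\hline
$\mu>0$ & 2.50 & 1.61 & 6.2 & 4.5 & 0.091\\
$\mu<0$, $\tan\beta\ge5$ & 4.07 & 3.17 & 6.0 & 4.4 & 0.066\\
\hline
\end{tabular}
\caption{\it Bounds on the splittings (in GeV) and on the leading-order rates (in $10^{-27}$~cm$^3$/s) along the focus-point strip, for $\Delta\le1.25$~GeV.}
\label{tab:rates}
\end{table}

We see from (\ref{split}) that, at fixed $\mu$ and $\tan\beta$, the strip becomes brighter as $m_{1/2}$ increases. The nearly pure Higgsino used in~\cite{RSX}, with $\sigma v_{WW}+\sigma v_{ZZ}\simeq1.3\times10^{-26}$~cm$^3$/s and $\sigma v_\gamma\simeq2\times10^{-28}$~cm$^3$/s, therefore represents its bright end. A search that aims to cover the whole strip can use Table~\ref{tab:rates} instead.

\section{Gamma fluxes from an unknown halo}

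\subsection{The signal and the dynamical input}

The prompt intensity from a direction $\bn$, at an angle $\psi$ from the GC, is $p(E)J(\bn)$, where
\beq
p(E)=\frac{1}{8\pi m_\chi^2}\sum_X\sigma v_X\frac{dN^X_\gamma}{dE},\qquad J(\bn)=\int_0^\infty\rho^2(s\bn)\,ds,
\eeq
and $s$ is the distance from the Sun. We place the GC at a distance $R=8.2$~kpc. The bounds on $J$ below apply to any CMSSM point with a velocity-independent annihilation rate, including those on the coannihilation and funnel strips.

Stellar dynamics constrains the mass in a box ${\cal B}$ centred on the GC, with half-sides $2.2$, $1.4$ and $1.2$~kpc and volume $29.57$~kpc$^3$. Portail et al.~\cite{P17} find a total mass of $(1.85\pm0.05)\times10^{10}M_\odot$ in this box, of which $(17\pm2)\%$ is dark. We take as our reference value
\beq
M_b=3.2\times10^9M_\odot,
\label{Mb}
\eeq
corresponding to a mean density $\bar\rho=4.11$~GeV/cm$^3$. This is the difference between a dynamical and a stellar mass, and it depends on the modelling of both~\cite{IB}. The earlier models of~\cite{P15} span $(1.7-5.3)\times10^9M_\odot$~\cite{Hooper}. All our flux bounds scale as $M_b^2$.

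\subsection{Haloes of arbitrary shape}

Define $q(\bn)=\int s^4ds$, integrated over the part of the line of sight inside ${\cal B}$. In this subsection, angular integrals run over the directions that meet ${\cal B}$.

{\it A non-negative map $J(\bn)$ on these directions is produced by some halo with mass at least $M_b$ in ${\cal B}$ if and only if}
\beq
\int\sqrt{qJ}\,d\Omega\ge M_b.
\label{maps}
\eeq
The mass in the box is $\int d\Omega\int\rho s^2ds$, and the Cauchy--Schwarz inequality bounds the inner integral by $\sqrt{qJ}$. Conversely, given $J$, take $\rho=s^2\sqrt{J/q}$ inside the box and zero outside. This halo has the required map, and its mass is the left-hand side of (\ref{maps}).

A second use of the same inequality gives
\beq
\int J\,d\Omega\ge\frac{M_b^2}{\int_{\cal B}s^2d^3x}=\frac{\bar\rho^2\times29.57~{\rm kpc}^3}{R^2+2.75~{\rm kpc}^2}=2.2\times10^{22}~\frac{{\rm GeV}^2}{{\rm cm}^5},
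\label{Jany}
\eeq
where $2.75$~kpc$^2$ is the mean of $r^2$ over the box. Equality holds for $\rho\propto s^2$ in ${\cal B}$, so the bound cannot be improved using $M_b$ alone.

The box lies within $\psi_m=20.5^\circ$ of the GC. If $J$ is non-increasing along each ray from the GC on the sky, its mean over a cone cannot increase with the opening angle. A window of radius $\phi<\psi_m$ then contains at least a fraction $(1-\cos\phi)/(1-\cos\psi_m)$ of (\ref{Jany}).

\subsection{Spherical haloes}

More can be said for spherical haloes. Let ${\cal H}$ be the class of all non-increasing profiles $\rho(r)$ whose enclosed masses satisfy finitely many constraints $M(r_j)\ge{\cal M}_j$, with $r_j\le R$. These may come from the bulge, from the rotation curve, or from both.

Regard mass as a function of the volume $V=4\pi r^3/3$. Let $M_*(V)$ be the smallest concave non-decreasing function with $M_*(0)=0$ and $M_*(V_j)\ge{\cal M}_j$. Its slope $\rho_*=dM_*/dV$ is a step function that belongs to ${\cal H}$, and we denote its map by $J_*$. We write $d\omega=\cos\psi\,d\Omega$ for $\psi<90^\circ$, which is the measure appropriate to a flat detector facing the GC.

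{\it For every halo in ${\cal H}$, and every non-negative non-increasing weight $f(\psi)$,}
\beq
\int fJ\,d\omega\ge\int fJ_*\,d\omega.
\label{order}
\eeq
In particular, the same halo $\rho_*$ is the faintest in every circular window centred on the GC.

Since $f$ is a superposition of indicator functions of cones, it is enough to treat a cone $\psi\le\phi$. Discarding the matter at $r>R$ can only lower $J$, and does not affect $J_*$. Set $u=R\sin\psi$ and $z=s-R\cos\psi$. Then $r^2=u^2+z^2$ and $d\omega=2\pi u\,du/R^2$, with no small-angle approximation. The cone becomes a cylinder of radius $u_0=R\sin\phi$, so that
\beq
\int_{\psi\le\phi}J\,d\omega=\frac1{R^2}\int_{r\le R}\rho^2F\,dV,\qquad
F(r)=\begin{cases}1,&r\le u_0,\\1-\sqrt{1-u_0^2/r^2},&r>u_0.\end{cases}
\label{cyl}
\eeq
Here $F$ is the fraction of a sphere of radius $r$ that lies in the cylinder.

Because $\rho$ is non-increasing, its enclosed mass $M(V)$ is concave, and hence $M\ge M_*$ everywhere. The product $\rho_*F$ is also non-increasing, so the set where it exceeds a value $\lambda>0$ is a centred ball, of volume $V_\lambda$ say. Using $\rho^2-\rho_*^2\ge2\rho_*(\rho-\rho_*)$, we obtain
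\beq
\int(\rho^2-\rho_*^2)F\,dV\ge2\int\rho_*F\,(\rho-\rho_*)\,dV=2\int_0^\infty\!d\lambda\,\big[M(V_\lambda)-M_*(V_\lambda)\big]\ge0,
\eeq
which proves (\ref{order}).

To use the bulge mass, compare ${\cal B}$ with the centred ball of equal volume, whose radius is $a=1.918$~kpc. The part of the ball outside the box has $\rho\ge\rho(a)$, while the part of the box outside the ball has the same volume and $\rho\le\rho(a)$. Thus $M(a)\ge M_b$. For this single constraint $\rho_*$ is a uniform ball of density $\bar\rho$, with $J_*=2\bar\rho^2\sqrt{a^2-u^2}$. For $R\sin\phi\le a$ we find
\beq
\int_{\psi\le\phi}J\,d\Omega\ge\frac{4\pi\bar\rho^2}{3R^2}\left[a^3-\left(a^2-R^2\sin^2\phi\right)^{3/2}\right].
\label{Jsph}
\eeq
Given only $M(a)\ge M_b$, this is sharp to within a factor $\cos\phi$, i.e., to better than 1\% for a $7^\circ$ window.

\subsection{Fluxes in the CMSSM}

Table~\ref{tab:halo} compares these bounds with the halo factors of~\cite{EOS}. In the $7^\circ$ window, every spherical non-increasing halo with the mass (\ref{Mb}) gives at least 46\% of their Navarro--Frenk--White (NFW) flux, and nearly six times their isothermal flux. The bounds exceed the isothermal values even for the lowest mass found in~\cite{P15}.

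\begin{table}[ht]
\centering
\begin{tabular}{lrrr}
\hline\hline
Halo & 10 deg & 7 deg & 5 deg\\
\hline
Einasto~\cite{EOS} & 19.68 & 15.21 & 11.56\\
NFW~\cite{EOS} & 10.51 & 7.90 & 5.95\\
Isothermal~\cite{EOS} & 1.21 & 0.62 & 0.32\\
\hline
Spherical bound (\ref{Jsph}) & 6.78 & 3.66 & 1.94\\
The same, for $M_b=1.7\times10^9M_\odot$ & 1.91 & 1.03 & 0.55\\
Bound for any shape, with $J$ falling outwards & 2.23 & 1.09 & 0.56\\
\hline
\end{tabular}
\caption{\it Values of $\int J\,d\Omega$ in the units of~\cite{EOS}, $8.5~{\rm kpc}\times(0.3~{\rm GeV/cm^3})^2$. In these units the bound (\ref{Jany}) is 9.3.}
\label{tab:halo}
\end{table}

Combining (\ref{Jany}) with Table~\ref{tab:rates} gives our main flux prediction. {\it On the strip defined in Section~2, for $\tan\beta\ge5$, any $A_0$, either sign of $\mu$ and any halo with mass at least $M_b$ in ${\cal B}$, the leading-order fluxes from the direction of the bulge satisfy}
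\begin{align}
\Phi_{\rm line}&\ge4.7\times10^{-14}\,\xi^2~{\rm cm^{-2}s^{-1}},\nonumber\\
\frac{d\Phi_{\rm cont}}{dE}&\ge\left(4.3\,\frac{dN_\gamma^{WW}}{dE}+3.1\,\frac{dN_\gamma^{ZZ}}{dE}\right)\times10^{-12}\,\xi^2~{\rm cm^{-2}s^{-1}},
\label{floor}
\end{align}
{\it where $\xi=M_b/(3.2\times10^9M_\odot)$.} For $\mu>0$ the coefficient of the line flux rises from 4.7 to 6.5. For spherical non-increasing haloes, at least 39\% of these bounds is guaranteed within $7^\circ$ of the GC.

\section{Experimental Perspectives}

A bound on the flux does not by itself bound the sensitivity of a search, because the observer does not know which spatial template to use. We now show how to choose one analysis that works for all the allowed haloes.

We model the detected photons as a Poisson process with mean density ${\cal E}\,(B+pJ)\,dE\,d\Omega$. Here ${\cal E}(E,\bn)$ is the exposure, $B(E,\bn)>0$ is the background intensity, and $p$ includes the energy resolution. We neglect the angular resolution, and assume that the expected counts are finite. Both ${\cal E}$ and $B$ are taken to be known until Section~4.3.

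A linear analysis adds up a weight $w(E,\bn)$ for each photon. When the background dominates, its sensitivity is measured by
\beq
\Delta\chi^2[w,J]=\frac{\left(\int w\,{\cal E}pJ\,dE\,d\Omega\right)^2}{\int w^2\,{\cal E}B\,dE\,d\Omega}.
\label{chi2}
\eeq
By the Cauchy--Schwarz inequality,
\beq
\Delta\chi^2[w,J]\le\int IJ^2d\Omega,\qquad I(\bn)\equiv\int\frac{{\cal E}p^2}{B}\,dE,
\label{matched}
\eeq
with equality for the usual matched filter $w=pJ/B$ (see, e.g.,~\cite{Springel}). Our use of a least favourable alternative follows the general strategy of minimax testing and filtering~\cite{minimax}.

\subsection{The optimal test for spherical haloes}

Consider a circular window centred on the GC. We assume that ${\cal E}/\cos\psi$ and $J_*/B$ depend on direction only through $\psi$, and are non-increasing in $\psi$. This describes, for example, a Cherenkov telescope pointed at the GC and limited by isotropic cosmic rays. Fix $m_\chi$, and let $p_*(E)$ be a lower bound on $p(E)$, such as that given by Table~\ref{tab:rates}. Define
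\beq
T=\sum_{\rm photons}w_*,\qquad w_*=\ln\left(1+\frac{p_*J_*}{B}\right).
\eeq

{\it For any exposure and any false-alarm probability, the test that rejects the background hypothesis at large $T$ has its lowest power at $(p_*,\rho_*)$, among all $p\ge p_*$ and all $\rho$ in ${\cal H}$. No test with the same false-alarm probability, linear or otherwise, has a greater worst-case power.}

For $x>0$, let $\nu(x)$ be the expected number of photons with $w_*>x$, and let $\nu_*(x)$ be its value for $(p_*,\rho_*)$. At fixed energy, the function $f=({\cal E}/\cos\psi)\,\Theta(w_*-x)$ is non-negative and non-increasing in $\psi$. Applying (\ref{order}), using $p\ge p_*$ and integrating over energy, we find $\nu(x)\ge\nu_*(x)$ for all $x$.

The positive weights of the detected photons themselves form a Poisson process. It can be generated from the points $\Gamma_n$ of a unit-rate process on $(0,\infty)$ as
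\beq
x_n=\sup\{x>0:\nu(x)>\Gamma_n\},
\eeq
with $x_n=0$ if the set is empty. If the same $\Gamma_n$ are used for $\nu$ and $\nu_*$, each $x_n$ is at least as large for $\nu$, and so is $T=\sum_nx_n$. The probability that $T$ exceeds any threshold is therefore smallest at $(p_*,\rho_*)$, and the same holds if ties are randomized. For that hypothesis, $T$ is the logarithm of the likelihood ratio up to a constant. By the Neyman--Pearson lemma no test is more powerful there, which completes the proof.

The same ordering applies to exclusions. If a small value of $T$ excludes $(p_*,\rho_*)$ at some confidence level, it excludes every $p\ge p_*$ for every halo in ${\cal H}$ at that level or higher.

The result takes a simple form for an isotropic background and ${\cal E}={\cal E}_0(E)\cos\psi$. Suppose that at some radius $a$ within the field of view the dark matter is known to produce an acceleration $G_NM(a)/a^2\ge g$. Then $\rho_*$ is a ball with $\bar\rho a=3g/4\pi G_N$, and $\int J_*^2d\omega=2\pi(\bar\rho a)^4/R^2$. Choosing $w=pJ_*/B$ in (\ref{chi2}), and $f=J_*$ in (\ref{order}), gives
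\beq
\Delta\chi^2\ge\frac{2\pi}{R^2}\left(\frac{3g}{4\pi G_N}\right)^4\int\frac{{\cal E}_0\,p^2}{B}\,dE .
\label{g4}
\eeq
By (\ref{matched}), no weight does better for the ball. The guaranteed sensitivity thus depends on the acceleration alone, and not on the radius at which it is measured.

For a narrow Gaussian line of width $\sigma_E$, the integral in (\ref{g4}) equals ${\cal E}_0(\sigma v_\gamma/8\pi m_\chi^2)^2/(2\sqrt\pi\,\sigma_EB)$. As an illustration with round numbers, take ${\cal E}_0=1~{\rm km}^2\times500$~h, $\sigma_EB=1.2\times10^{-9}$~cm$^{-2}$s$^{-1}$sr$^{-1}$, and the $\mu>0$ line rate of Table~\ref{tab:rates}. The mass (\ref{Mb}) corresponds to $g=1.2\times10^{-10}$~m/s$^2$ and gives $\Delta\chi^2\simeq0.13$, even if the whole ball is observed to this depth. To guarantee $\Delta\chi^2=4$ from the line alone, one would need about 30 times the exposure, or evidence that $g\gtrsim2.9\times10^{-10}$~m/s$^2$ somewhere in the field.

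\subsection{Arbitrary haloes and backgrounds}

We now drop all assumptions of symmetry, on the halo as well as on the background. We require only that $I(\bn)$ be bounded, and bounded away from zero, in the directions that meet ${\cal B}$.

{\it The best sensitivity that a single weight can guarantee for all haloes with mass at least $M_b$ in ${\cal B}$ is}
\beq
\max_w\min_\rho\Delta\chi^2=\min_\rho\max_w\Delta\chi^2=\frac{M_b^4}{\Lambda^3},\qquad\Lambda\equiv\int q^{2/3}I^{-1/3}d\Omega .
\label{saddle}
\eeq
{\it It is attained by the matched filter for the template}
\beq
J_\dagger=\frac{M_b^2}{\Lambda^2}\,q^{1/3}I^{-2/3}.
\eeq

Substitution shows that $\int\sqrt{qJ_\dagger}\,d\Omega=M_b$, so by (\ref{maps}) the map $J_\dagger$ comes from an allowed halo. Also $\int IJ_\dagger^2d\Omega=M_b^4/\Lambda^3$, so by (\ref{matched}) no weight can exceed this value for that halo. On the other hand, for any allowed $J$, (\ref{maps}) and the Cauchy--Schwarz inequality give
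\beq
M_b^2\le\int IJ_\dagger J\,d\Omega\int\frac{q}{IJ_\dagger}\,d\Omega=\frac{\Lambda^3}{M_b^2}\int IJ_\dagger J\,d\Omega .
\eeq
For $w=pJ_\dagger/B$, the numerator of (\ref{chi2}) is therefore at least $(M_b^4/\Lambda^3)^2$, while the denominator equals $M_b^4/\Lambda^3$. This proves (\ref{saddle}).

The equality of the two orderings in (\ref{saddle}) means that being told the true profile would not improve the worst case. In a narrow energy bin with uniform exposure, the optimal weight is $w\propto(q/B)^{1/3}$. Bright regions such as the Galactic plane are down-weighted less than in a conventional fit, because a halo of unknown shape could hide its mass there.

\subsection{The uncertainty in the effective area}

The $\chi^2$ function of~\cite{EOS} uses the total signal and background counts $s_i$ and $b_i$ in each energy bin. It includes a fractional error $\epsilon_i$ in the effective area, ranging from 5 to 20\%. The expected sensitivity is then
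\beq
\sum_i\frac{s_i^2}{b_i+\epsilon_i^2b_i^2}<\sum_i\left(\frac{s_i}{\epsilon_ib_i}\right)^2,
\label{cap}
\eeq
which saturates as the exposure grows. Template fits with free normalizations avoid this saturation by specifying the shape of the signal~\cite{CCW}. Azimuthal symmetry alone was used in~\cite{BD} to set upper limits. Here we show that the symmetry suffices to measure the signal, and we calculate the statistical cost.

Let the density of counts in bin $i$ be $A_i[\hat b_i(\bn)+\hat s_i(\psi)]$, where $\hat b_i$ and $\hat s_i$ integrate to $b_i$ and $s_i$ over the window. The calibration factor $A_i$ is completely unknown. So is the function $\hat s_i(\psi)$, which covers any spherical halo seen with uniform exposure. The angular shape of $\hat b_i$ is assumed known. Denoting an average around a ring of constant $\psi$ by $\langle\cdots\rangle$, we define
\beq
H_i(\psi)=\frac{1}{\langle1/\hat b_i\rangle},\qquad
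\eta_i=1-\frac1{b_i}\int H_i\,d\Omega,\qquad
w_i=\frac1{\eta_i}\left(\frac{H_i}{\hat b_i}-1+\eta_i\right).
\eeq
A harmonic mean never exceeds an arithmetic mean, so $\eta_i>0$ unless the background is itself circularly symmetric. The weight $w_i$ does not depend on $A_i$.

{\it The sum of $w_i$ over the photons in bin $i$ has mean $A_is_i$ for every spherical halo. Its variance in the absence of a signal is $A_ib_i(1-\eta_i)/\eta_i$, the smallest of any weight with this property.}

Dropping the index, we have $\langle w\rangle=1$ on every ring and $\int w\hat b\,d\Omega=0$, which gives the mean. Since $\eta\,w\hat b=H-(1-\eta)\hat b$, any weight $w'$ with these two properties satisfies
\beq
\int w'w\,\hat b\,d\Omega=\frac1\eta\int H\,d\Omega=\frac{1-\eta}{\eta}\,b .
\eeq
Taking $w'=w$ gives the variance. For general $w'$ it follows that $\int(w'^2-w^2)\hat b\,d\Omega=\int(w'-w)^2\hat b\,d\Omega\ge0$, which proves that the variance is minimal.

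We combine the bins with coefficients proportional to the ratio of mean to variance. Up to a common factor, these depend neither on the $A_i$ nor on the halo. For the prompt signal in the $7^\circ$ window, Table~\ref{tab:halo} then gives
\beq
\Delta\chi^2=\sum_iA_i\,\frac{\eta_i}{1-\eta_i}\,\frac{s_i^2}{b_i}\ \ge\ 0.21\,\xi^4\sum_iA_i\,\frac{\eta_i}{1-\eta_i}\,\frac{(s_i^{\rm NFW})^2}{b_i},
\label{final}
\eeq
where $s_i^{\rm NFW}$ is the prompt signal for the NFW halo of~\cite{EOS}. This holds at every CMSSM point, for every spherical non-increasing halo with mass at least $M_b$ in the bulge. Unlike (\ref{cap}), it grows linearly with the exposure, however poorly the effective area is known.

It is the Galactic plane that makes $\eta_i$ appreciable. Suppose that in each ring a fraction $x$ is on average at least $C>1$ times as bright as the rest. Using the convexity of $1/\hat b$ in each of the two parts gives $\langle\hat b\rangle\langle1/\hat b\rangle\ge1+x(1-x)(C-1)^2/C$, and hence
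\beq
\frac{\eta}{1-\eta}\ge x(1-x)\frac{(C-1)^2}{C}.
\eeq
For example, $x=1/4$ and $C=4$ give 0.42. In a bin with $b_i=10^4$, $\epsilon_i=0.2$ and $A_i=\xi=1$, the lower bound in (\ref{final}) is then 35 times the value of (\ref{cap}) for the NFW halo.

Errors in the shape of the background are not removed. If their count-weighted r.m.s.\ fractional size is $\zeta$, the Cauchy--Schwarz inequality limits the bias in $s_i$ to $\zeta b_i\sqrt{(1-\eta_i)/\eta_i}$.

\section{Summary and Prospects}

We have replaced benchmark predictions for the GC signal on the Higgsino-like focus-point strip by the lower bounds (\ref{floor}), which cover both signs of $\mu$, all $\tan\beta\ge5$, any $A_0$ and any halo shape. We have also found the least favourable haloes and the optimal searches against them. The solution is exact in Poisson statistics for spherical haloes and an isotropic background, and is given by (\ref{saddle}) for linear analyses in general. Of the two obstacles identified in~\cite{EOS}, the unknown profile reduces to a measurement of enclosed mass. The error in the effective area can be removed at the finite statistical cost shown in (\ref{final}).

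These results have limitations. The rates in Table~\ref{tab:rates} are bounds on the leading-order theory. Electroweak resummation changes the endpoint rate of a nearly pure 1~TeV Higgsino by only a few per cent~\cite{BHUV}, but this involves cancellations that need not persist at larger splittings. The numerical fluxes inherit the uncertainty in $M_b^2$. Our statistical results require the angular shape of the background to be known. They do not apply to ON--OFF subtraction as used in~\cite{HESS}, whose negative spatial weights fall outside (\ref{order}).

The illustration following (\ref{g4}) suggests that the present bulge mass does not yet guarantee a detection of the line. However, the guaranteed $\Delta\chi^2$ grows as the fourth power of the dark matter acceleration. Doubling the dynamical lower limit on that acceleration, at any one radius within the field of view, would be worth a sixteen-fold increase in exposure.

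\end{document}
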